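\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Products of endomorphisms of infinite groups; embeddings in
distributively generated near-rings\thanks{{\em 2020 MSC:} Primary 16Y30,
20F50, 20E06.
\newline {\em Keywords:} near-ring, distributively generated, endomorphism,
Hall's universal group, amalgamated product.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fr\"ohlich proved in 1958 that the near-ring $M_0(G)$ of all identity
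preserving maps of a finite nonabelian simple group $G$ is distributively
generated. It follows that every finite zero-symmetric near-ring embeds in a
distributively generated one. In this paper we settle the two corresponding
questions in the infinite case. We show that every identity preserving map of
Hall's universal locally finite group $U$ is a pointwise product of ten
endomorphisms, so that $M_0(U)$ is distributively generated. The same
construction is used to embed every zero-symmetric near-ring in a simple
distributively generated near-ring with identity.
\end{abstract}

\section{Introduction}

Near-rings describe the algebra of arbitrary maps of a group, just as rings
describe the algebra of endomorphisms of an abelian group. Between the two lie
the distributively generated near-rings, whose theory was developed by
Fr\"ohlich \cite{F1}. They model the maps that can be built from
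endomorphisms. Our purpose is to show that, on suitable infinite groups, every
map fixing the identity can be built in this way, and to determine the
subnear-rings of the distributively generated near-rings.

Recall that a (right) near-ring is a set $N$ with two operations such that
$(N,+)$ is a group, not necessarily abelian, $(N,\cdot)$ is a semigroup and
$(a+b)c=ac+bc$ for all $a,b,c\in N$. It is zero-symmetric if $a0=0$ for all
$a\in N$. A nonzero near-ring is simple if every homomorphism defined on it is
zero or injective. An element $d\in N$ is distributive if $d(a+b)=da+db$ for
all $a,b\in N$, and $N$ is distributively generated (d.g.\ for short) if its
distributive elements generate $(N,+)$. Every d.g.\ near-ring is
zero-symmetric.

Let $G$ be a group, written multiplicatively. The set $M_0(G)$ of all maps
$f\colon G\longrightarrow G$ with $f(1)=1$ is a zero-symmetric near-ring for
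the operations
$$(f+g)(x)=f(x)g(x),\qquad (fg)(x)=f(g(x)).$$
Its distributive elements are the endomorphisms of $G$. One denotes by $I(G)$,
$A(G)$ and $E(G)$ the subgroups of $(M_0(G),+)$ generated by the inner
automorphisms, the automorphisms and the endomorphisms of $G$, respectively.
These are d.g.\ near-rings, and $M_0(G)$ is d.g.\ exactly when $E(G)=M_0(G)$.

Fr\"ohlich \cite{F2} showed that $I(G)=M_0(G)$ for every finite nonabelian
simple group $G$. The version for maps of several variables is due to Maurer
and Rhodes \cite{MR}. On the other hand, a zero-symmetric near-ring $N$ embeds
in $M_0(G)$ for every group $G$ that properly contains $(N,+)$, see
\cite{MH,P}. Taking for $G$ an alternating group, one obtains the well-known
fact that every finite zero-symmetric near-ring embeds in a finite d.g.\
near-ring. This leads to two old questions of the theory, for the background of
which we refer to the books of Pilz \cite{P} and Meldrum \cite{M}.
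\begin{itemize}
\item[(a)] Can $M_0(G)$ be distributively generated for an infinite group $G$?
\item[(b)] Does every zero-symmetric near-ring embed in a d.g.\ near-ring?
\end{itemize}
As far as we know, both have remained open. Counting shows that
$I(G)\neq M_0(G)$ for every infinite $G$. If $G$ is the union of a chain of
finite nonabelian simple groups, then Fr\"ohlich's theorem represents a given
map on each finite subset of $G$. But these representations have unbounded
length and need not extend one another. Some individual maps of infinite
groups are known to have unexpected representations: Klyachko and Trofimov
\cite{KT} constructed an infinite group and a word with constants that is
nontrivial at exactly one element of the group.

We answer both questions in the affirmative. The example for (a) is a
classical group. Hall \cite{H} proved that there is a unique countable locally
finite group $U$ such that every finite group embeds in $U$ and every
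isomorphism between finite subgroups of $U$ is induced by an inner
automorphism. We prove the following two results (Theorems~\ref{hall}
and~\ref{embedding}).
\begin{quote}{\it
For every $f\in M_0(U)$ there exist endomorphisms
$\alpha_1,\dots,\alpha_{10}$ of $U$ such that
$f(x)=\alpha_1(x)\cdots\alpha_{10}(x)$ for all $x\in U$.

Every zero-symmetric near-ring embeds in a simple near-ring of the form
$E(H)$.}
\end{quote}

In Section~\ref{separated}, we study products of five homomorphisms whose
images satisfy no short relation. We show that, when these homomorphisms are
extended freely to a larger group, the new values of their product are free
generators. In the finite case they also generate, together with the original
target group, an almost malnormal subgroup.

In Section~\ref{extension}, we use this to extend a representation of a map as
a product of ten homomorphisms from a subgroup to the whole group. The idea of
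solving equations by identifying two isomorphic subgroups goes back to Higman,
Neumann and Neumann \cite{HNN}. To remain within finite groups we need a
residual finiteness theorem of Wise \cite{W}. This yields the answer to (a).

In Section~\ref{nearrings}, we answer (b). Finally, in Section~\ref{comments},
we show that ten endomorphisms cannot be replaced by five, nor by any number
of automorphisms, and we state two problems.

\section{Separated homomorphisms and free subgroups of amalgams}
\label{separated}

In this section we introduce a condition on a family of homomorphisms that
survives free extension. We then prove the freeness and malnormality
statements on which the later constructions rest.

\begin{definition}\label{defsep}
Let $F$ and $G$ be groups. Five homomorphisms
$\alpha_1,\dots,\alpha_5\colon F\longrightarrow G$ are said to be separated if
\begin{equation}\label{sep}
\alpha_{i_1}(h_1)\cdots\alpha_{i_r}(h_r)\neq 1
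\end{equation}
whenever $1\leq r\leq 4$, $h_1,\dots,h_r\in F\setminus\{1\}$ and
$i_j\neq i_{j+1}$ for $1\leq j<r$.
\end{definition}

In particular, separated homomorphisms are injective and their images
intersect pairwise trivially. If $F$ is trivial, the condition is empty.

The following notation is used throughout the section. Let $F_0$ be a subgroup
of a group $F$ and let $X=F\setminus F_0$. Let
$\alpha_1,\dots,\alpha_5\colon F_0\longrightarrow G$ be separated, and put
$A_i=\alpha_i(F_0)$. Take five copies $B_i$ of $F$, with isomorphisms
$\beta_i\colon F\longrightarrow B_i$, and define
$$\Gamma=\langle G,B_1,\dots,B_5\mid \beta_i(h)=\alpha_i(h)
\mbox{ for } h\in F_0,\ 1\leq i\leq 5\rangle .$$
This is the amalgam of a tree of groups with one central vertex $G$ and five
leaves $B_i$. Hence $G$ and the $B_i$ embed in $\Gamma$, and $\beta_i$ extends
$\alpha_i$. Moreover, $\Gamma$ acts on a tree $T$, see
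\cite[Chapter~I, Section~4]{S}. The vertices of $T$ are the cosets $\gamma G$
and, for each $i$, the cosets $\gamma B_i$, called vertices of type $i$. The
edges of type $i$ are the cosets $\gamma A_i$, and $\gamma A_i$ joins
$\gamma G$ to $\gamma B_i$. Vertices or edges of different types are regarded
as distinct. We write $o$ for the vertex $G$.

An element of $B_i\setminus A_i$ is called a letter of type $i$. Consider a word
$$w=g_0y_1g_1\cdots y_ng_n,$$
with coefficients $g_j\in G$ and letters $y_j$ of type $i_j$. We say that it is
reduced if $g_j\notin A_{i_j}$ whenever $1\leq j<n$ and $i_j=i_{j+1}$. Put
$p_j=g_0y_1\cdots y_{j-1}g_{j-1}$. The word defines a path from $o$ to $wo$.
The letter $y_j$ contributes to it the two edges
\begin{equation}\label{edges}
p_jA_{i_j}\quad\mbox{and}\quad p_jy_jA_{i_j},
\end{equation}
which meet at the vertex $p_jB_{i_j}$. If the word is reduced, then this path
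has no backtracking, so it is the geodesic $[o,wo]$. In particular, a reduced
word with $n\geq 1$ does not represent an element of $G$.

\begin{lemma}\label{still}
The homomorphisms $\beta_1,\dots,\beta_5\colon F\longrightarrow\Gamma$ are
separated.
\end{lemma}

\begin{proof}
Let $1\leq r\leq 4$ and $1\neq z_j\in B_{i_j}$, with $i_j\neq i_{j+1}$. If
$z_j\in A_{i_j}$ for all $j$, then $z_1\cdots z_r\neq 1$ by (\ref{sep}).
Otherwise, we regard $z_1\cdots z_r$ as a word with at least one letter, the
factors $z_j\in A_{i_j}$ being collected into coefficients. It is enough to see
that this word is reduced. If it is not, then there are two consecutive letters
$z_j,z_l$ of the same type $i$ such that $z_{j+1}\cdots z_{l-1}=a\in A_i$. Here
$j+2\leq l\leq j+3$ and $i_{l-1}\neq i$. So the relation
$z_{j+1}\cdots z_{l-1}a^{-1}=1$, with the last factor omitted if $a=1$,
contradicts (\ref{sep}).
\end{proof}

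For $x\in X$, define
$$u(x)=\beta_1(x)\cdots\beta_5(x),\qquad
\ell_{1}(x)=\beta_1(x)\beta_2(x),\qquad
\ell_{-1}(x)=\beta_5(x)^{-1}\beta_4(x)^{-1}.$$
Then, for $\eps=\pm1$,
\begin{equation}\label{middle}
u(x)^{\eps}=\ell_{\eps}(x)\,\beta_3(x)^{\eps}\,\ell_{-\eps}(x)^{-1}.
\end{equation}
Put $s(1)=2$ and $s(-1)=4$. The next lemma describes what remains between the
middle letters of two adjacent factors of the form (\ref{middle}).

\begin{lemma}\label{junction}
Let $\delta,\eps\in\{1,-1\}$, $x,y\in X$ and $g\in G$, with
$(\delta,x,g)\neq(\eps,y,1)$. Then $J=\ell_\delta(x)^{-1}g\,\ell_\eps(y)$
satisfies one of the following conditions.
\begin{itemize}
\item[(i)] $J$ is represented by a reduced word without letters of type $3$
that begins with a letter of type $s(\delta)$ and ends with a letter of type
$s(\eps)$, its first and last coefficients being $1$.
\item[(ii)] $\delta=\eps$ and $1\neq J\in A_{s(\eps)}$.
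\end{itemize}
\end{lemma}

\begin{proof}
If $\delta\neq\eps$, then the four letters in the definition of $J$ have
different types, and (i) holds.

Suppose that $\delta=\eps=1$, so that
$$J=\beta_2(x)^{-1}\beta_1(x)^{-1}g\,\beta_1(y)\beta_2(y).$$
If $g\notin A_1$, this word is reduced. So assume that $g=\alpha_1(h)$, and put
$k=x^{-1}hy$. Then $J=\beta_2(x)^{-1}\beta_1(k)\beta_2(y)$. If $k\notin F_0$,
this is a reduced word with three letters. If $1\neq k\in F_0$, it is a reduced
word with two letters, because $A_1\cap A_2=\{1\}$. Finally, let $k=1$. Then
$x\neq y$, since otherwise $h=1$ and $g=1$. Hence $J=\beta_2(x^{-1}y)$ is
either a letter of type $2$ or a nontrivial element of $A_2$.

If $\delta=\eps=-1$, then
$J=\beta_4(x)\beta_5(x)g\,\beta_5(y)^{-1}\beta_4(y)^{-1}$. The same argument
applies, with $g=\alpha_5(h)$ and $k=xhy^{-1}$.
\end{proof}

Let $D$ be the free product of $G$ and the free group with basis
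$\{t_x\mid x\in X\}$. Let $\rho\colon D\longrightarrow\Gamma$ be the
homomorphism that is the identity on $G$ and maps $t_x$ to $u(x)$. We denote
its image by $C$.

\begin{proposition}\label{free}
The homomorphism $\rho$ is injective.
\end{proposition}

\begin{proof}
An element of $D\setminus G$ has a normal form
$g_0t_{x_1}^{\eps_1}g_1\cdots t_{x_n}^{\eps_n}g_n$. Here $n\geq1$, $g_j\in G$,
$\eps_j=\pm1$, and $(-\eps_j,x_j,g_j)\neq(\eps_{j+1},x_{j+1},1)$ for
$1\leq j<n$. By (\ref{middle}), its image is
\begin{equation}\label{normal}
c=J_0\,\beta_3(x_1)^{\eps_1}J_1\cdots\beta_3(x_n)^{\eps_n}J_n,
\end{equation}
where $J_0=g_0\ell_{\eps_1}(x_1)$, $J_n=\ell_{-\eps_n}(x_n)^{-1}g_n$ and
$$J_j=\ell_{-\eps_j}(x_j)^{-1}g_j\,\ell_{\eps_{j+1}}(x_{j+1})
\quad\mbox{for }1\leq j<n.$$
Write $J_1,\dots,J_{n-1}$ as in Lemma~\ref{junction}. Since
$A_2\cap A_3=A_4\cap A_3=\{1\}$, the expression (\ref{normal}) becomes a
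reduced word. Its letters of type $3$ are precisely the $n$ displayed ones.
Therefore $c\neq1$. As $\rho$ is the identity on $G$, the result follows.
\end{proof}

Recall that a subgroup $M$ of a group $K$ is almost malnormal if
$M\cap\gamma^{-1}M\gamma$ is finite for every $\gamma\in K\setminus M$.

\begin{proposition}\label{malnormal}
If $F$ and $G$ are finite, then $C$ is almost malnormal in $\Gamma$.
\end{proposition}

\begin{proof}
Assume that $C\cap\gamma^{-1}C\gamma$ is infinite. We have to show that
$\gamma\in C$. Let $d$ be the distance from $o$ to $\gamma o$ in $T$. Only
finitely many elements of $C$ have an expression (\ref{normal}) with a given
$n$. Hence there exists $c\in C$, with $n\geq 2d+3$, such that
$c'=\gamma c\gamma^{-1}\in C$.

We compare the geodesics $[\gamma o,\gamma co]=[\gamma o,c'\gamma o]$ and
$[o,c'o]$. Their initial vertices are at distance $d$, and so are their
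terminal vertices. Remove the first $d$ and the last $d$ edges of the first
geodesic. Every remaining edge separates $\{o,\gamma o\}$ from
$\{c'o,c'\gamma o\}$. So the remaining path is also a subpath of $[o,c'o]$,
with the same orientation. It contains at least $n-2d\geq3$ vertices of type
$3$. Choose one of them, $v$, that is neither the first nor the last.

The vertex $v$ corresponds to a letter $\beta_3(x)^{\eps}$ in the expression
(\ref{normal}) of $c$, and to a letter $\beta_3(x')^{\eps'}$ in that of $c'$.
Let $q$ be $\gamma$ times the part of the first expression that precedes this
letter. Let $q'$ be the part of the second expression that precedes
$\beta_3(x')^{\eps'}$. By (\ref{middle}),
\begin{equation}\label{prefix}
q=\gamma\,p\,\ell_{\eps}(x)\quad\mbox{and}\quad q'=p'\ell_{\eps'}(x'),
\qquad\mbox{with }p,p'\in C.
\end{equation}
Let $J$ and $J'$ be the factors of the two expressions that stand immediately
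before these letters. By the choice of $v$, Lemma~\ref{junction} applies to
both.

By (\ref{edges}), the edge entering $v$ is $qA_3=q'A_3$. So
$a=q^{-1}q'\in A_3$. The preceding edge is $qA_{s(\eps)}$ if $J$ is as in (i),
and it is $qJ^{-1}A_3$ if $J$ is as in (ii). The same edge has the analogous
description in terms of $q'$, $\eps'$ and $J'$. Comparing types, we see that
$J$ and $J'$ fall under the same case.

In case (i), we get $s(\eps)=s(\eps')$ and $a\in A_3\cap A_{s(\eps)}=\{1\}$. In
case (ii), we get
$$J\,a\,(J')^{-1}b=1\quad\mbox{for some }b\in A_3,$$
where $1\neq J\in A_{s(\eps)}$ and $1\neq J'\in A_{s(\eps')}$. If $a\neq1$,
this contradicts (\ref{sep}). If $a=1$ and $s(\eps)\neq s(\eps')$, it again
contradicts (\ref{sep}). Thus, in both cases, $q=q'$ and $\eps=\eps'$.

Now we look at the two edges that follow $v$. Put $\bar q=q\beta_3(x)^{\eps}$
and $\bar q'=q\beta_3(x')^{\eps}$. The edge leaving $v$ is
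$\bar qA_3=\bar q'A_3$, so $\bar a=\bar q^{-1}\bar q'\in A_3$. If the next edge
has type $s(-\eps)$, then it equals both $\bar qA_{s(-\eps)}$ and
$\bar q'A_{s(-\eps)}$, whence $\bar a=1$. Otherwise it equals
$\bar qKA_3=\bar q'K'A_3$, for some nontrivial $K,K'\in A_{s(-\eps)}$. Then
$K^{-1}\bar aK'\in A_3$, and $\bar a=1$ by (\ref{sep}).

Hence $\beta_3(x)=\beta_3(x')$, that is, $x=x'$. Now (\ref{prefix}) gives
$\gamma p=p'$, and therefore $\gamma\in C$.
\end{proof}

\section{Decompositions of maps and Hall's universal group}\label{extension}

We first glue two groups of the kind studied in Section~\ref{separated}, in
order to prescribe the values of a product of ten homomorphisms. Then we
iterate this construction inside $U$.

\begin{definition}
Let $f\colon F\longrightarrow G$ be a map between groups. A separated
decomposition of $f$ in $G$ is a sequence of homomorphisms
$\alpha_1,\dots,\alpha_{10}\colon F\longrightarrow G$ such that
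$\alpha_1,\dots,\alpha_5$ are separated, $\alpha_6,\dots,\alpha_{10}$ are
separated, and
$$f(x)=\alpha_1(x)\cdots\alpha_{10}(x)\quad\mbox{for all }x\in F.$$
\end{definition}

We will need the following result of Wise \cite{W}.

\begin{theorem}[Wise]\label{wise}
Let $K$ and $K'$ be finitely generated virtually free groups, and let $M$ be a
finitely generated common subgroup that is almost malnormal in both. Then
$K*_MK'$ is residually finite.
\end{theorem}

\begin{proposition}\label{extend}
Let $F_0$ be a subgroup of $F$ and let $f\colon F\longrightarrow G$ be a map.
Assume that $\alpha_1,\dots,\alpha_{10}$ is a separated decomposition of
$f|_{F_0}$ in $G$. Then there exists a group $P$, containing $G$, such that
$\alpha_1,\dots,\alpha_{10}$ extend to a separated decomposition of $f$ in $P$.
If $F$ and $G$ are finite, then $P$ can be chosen finite.
\end{proposition}

\begin{proof}
Let $\Gamma$, $\beta_1,\dots,\beta_5$, $u$ and
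$\rho\colon D\longrightarrow\Gamma$ be constructed from
$\alpha_1,\dots,\alpha_5$ as in Section~\ref{separated}. Let $\Gamma'$,
$\beta_6,\dots,\beta_{10}$, $u'$ and $\rho'\colon D\longrightarrow\Gamma'$ be
constructed in the same way from $\alpha_6,\dots,\alpha_{10}$.

Consider the endomorphism $\theta$ of $D$ that is the identity on $G$ and
satisfies $\theta(t_x)=f(x)t_x^{-1}$ for $x\in X$. It is an automorphism, whose
inverse maps $t_x$ to $t_x^{-1}f(x)$. By Proposition~\ref{free}, $\rho$ and
$\rho'\theta$ are embeddings of $D$. Let
$$P=\Gamma*_D\Gamma'$$
be the amalgamated product with respect to these embeddings. It contains
$\Gamma$ and $\Gamma'$, and their two copies of $G$ are identified. In $P$ we
have $u(x)=f(x)u'(x)^{-1}$, that is,
$$f(x)=\beta_1(x)\cdots\beta_{10}(x),$$
for all $x\in X$. For $x\in F_0$ this equality holds by hypothesis. By
Lemma~\ref{still}, $\beta_1,\dots,\beta_{10}$ is a separated decomposition of
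$f$ in $P$.

Suppose that $F$ and $G$ are finite. Then $\Gamma$ and $\Gamma'$ are amalgams
of finite trees of finite groups, so they are finitely generated and virtually
free \cite[Chapter~II, Section~2.6]{S}. The group $D$ is finitely generated,
and its images $\rho(D)$ and $\rho'\theta(D)=\rho'(D)$ are almost malnormal by
Proposition~\ref{malnormal}. By Theorem~\ref{wise}, $P$ is residually finite.

Consider the finite subset of $P\setminus\{1\}$ formed by $G\setminus\{1\}$
and by all the products that occur in (\ref{sep}) for $\beta_1,\dots,\beta_5$
and for $\beta_6,\dots,\beta_{10}$. Choose a finite quotient of $P$ in which no
element of this set becomes trivial. Then $G$ embeds in this quotient, and the
$\beta_i$ induce in it a separated decomposition of $f$, as required.
\end{proof}

The two defining properties of $U$ imply the following extension property.
\begin{itemize}
\item[(E)] If $G$ is a finite subgroup of $U$ and $P$ is a finite group
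containing $G$, then there is an embedding $P\longrightarrow U$ that is the
identity on $G$.
\end{itemize}
Indeed, it suffices to compose any embedding of $P$ with a suitable inner
automorphism of $U$.

\begin{theorem}\label{hall}
Let $L$ be a countable locally finite group and let
$f\colon L\longrightarrow U$ be a map with $f(1)=1$. Then there exist
embeddings $\alpha_1,\dots,\alpha_{10}\colon L\longrightarrow U$ such that
$$f(x)=\alpha_1(x)\cdots\alpha_{10}(x)\quad\mbox{for all }x\in L.$$
In particular, $E(U)=M_0(U)$, and thus $M_0(U)$ is distributively generated.
\end{theorem}

\begin{proof}
Write $L$ as the union of a chain $\{1\}=L_0\subseteq L_1\subseteq\cdots$ of
finite subgroups. We construct separated decompositions of the maps $f|_{L_n}$
in $U$, each extending the previous one. For $n=0$ take the trivial
homomorphisms.

Suppose that the decomposition of $f|_{L_n}$ is given. Let $G$ be the subgroup
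of $U$ generated by the images of its ten homomorphisms and by $f(L_{n+1})$.
This group is finite. By Proposition~\ref{extend}, the decomposition extends to
a separated decomposition of $f|_{L_{n+1}}$ in a finite group $P$ containing
$G$. By (E), we may assume that $P\subseteq U$. This completes the induction.

The unions of the homomorphisms so constructed are the required embeddings.
The last assertion is the case $L=U$.
\end{proof}

Applying the theorem to the coordinates of a map $U^n\longrightarrow U^n$, we
also get $E(U^n)=M_0(U^n)$ for every $n\geq1$. Another consequence is that the
words in Fr\"ohlich's theorem can be taken of bounded length, for all finite
groups, if one allows constants from a finite overgroup.

\begin{corollary}
Every finite group $F$ is contained in a finite group $S$ with the following
property. For every $f\in M_0(F)$ there exist $g_1,\dots,g_{10}\in S$ such that
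$$f(x)=(g_1^{-1}xg_1)\cdots(g_{10}^{-1}xg_{10})\quad\mbox{for all }x\in F.$$
\end{corollary}

\begin{proof}
We may assume that $F\subseteq U$. The embeddings given by Theorem~\ref{hall},
with $L=F$, are induced by inner automorphisms of $U$. Let $S$ be generated by
$F$ and by ten conjugating elements for each of the finitely many
$f\in M_0(F)$.
\end{proof}

\section{Embeddings in simple distributively generated near-rings}
\label{nearrings}

The additive group of a near-ring need not be locally finite, so question (b)
requires groups other than $U$. We construct them in this section. Here neither
Proposition~\ref{malnormal} nor Theorem~\ref{wise} is needed.

Let $H$ be the union of a chain of groups $H_0\subseteq H_1\subseteq\cdots$. We
say that $f\in M_0(H)$ is adapted to the chain if $f(H_k)\subseteq H_k$ for all
sufficiently large $k$.

\begin{lemma}\label{chain}
Every group $H_0$ is the first term of a chain
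$H_0\subseteq H_1\subseteq\cdots$, with union $H$, such that every adapted
$f\in M_0(H)$ is a sum of ten endomorphisms of $H$.
\end{lemma}

\begin{proof}
Suppose that $H_k$ is defined. Consider the set of all triples $\tau$ that
consist of a map $f\colon H_k\longrightarrow H_k$, a subgroup $F_0$ of $H_k$
and a separated decomposition of $f|_{F_0}$ in $H_k$. For each $\tau$, let
$P_\tau$ be a group given by Proposition~\ref{extend}, with $F=G=H_k$. Define
$H_{k+1}$ as the free product of all the $P_\tau$ with $H_k$ amalgamated. It
contains every $P_\tau$.

Let $f\in M_0(H)$ satisfy $f(H_k)\subseteq H_k$ for all $k\geq m$. The triple
formed by $f|_{H_m}$, the trivial subgroup and the trivial homomorphisms gives
a separated decomposition of $f|_{H_m}$ in $H_{m+1}$. If $k\geq m$, then any
separated decomposition of $f|_{H_k}$ in $H_{k+1}$, together with
$f|_{H_{k+1}}$ and the subgroup $H_k$, is one of the triples used to define
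$H_{k+2}$. So it extends to a separated decomposition of $f|_{H_{k+1}}$ in
$H_{k+2}$. Taking unions, we obtain ten endomorphisms of $H$ whose sum is $f$.
\end{proof}

Berman and Silverman \cite{BS} proved that the near-rings $M_0(G)$ are simple.
The next lemma shows that, in our situation, the adapted maps already suffice
to force simplicity.

\begin{lemma}\label{simple}
Let $H$ be as in Lemma~\ref{chain}, and assume that $H_0$ has an element $z$ of
infinite order. Then for every nonzero $f\in E(H)$ there exist
$b,c,g\in E(H)$ such that
\begin{equation}\label{unit}
g(\id+bfc)-g=\id .
\end{equation}
Consequently, $E(H)$ is simple.
\end{lemma}

\begin{proof}
For $a\in H$, define $c_a\in M_0(H)$ by $c_a(x)=a$ for all $x\neq1$. These maps
are adapted, so they belong to $E(H)$. Choose $a$ with $f(a)\neq1$. Then
$c_zfc_a=c_z$.

Fix a set of representatives of the cosets $x\langle z\rangle$ that contains
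$1$. Since $z$ has infinite order, there is a unique map
$g\colon H\longrightarrow H$ that takes the value $1$ on these representatives
and satisfies
$$g(xz)=x\,g(x)\quad\mbox{for all }x\in H.$$
If $x\in H_k$, then $x\langle z\rangle\subseteq H_k$, and hence $g(x)\in H_k$.
So $g$ is adapted and $g\in E(H)$. The value of $g(\id+c_z)-g$ at $x\neq1$ is
$g(xz)g(x)^{-1}=x$. Thus (\ref{unit}) holds with $b=c_z$ and $c=c_a$.

If a homomorphism defined on $E(H)$ maps $f$ to $0$, then it maps $bfc$ to the
image of $b0c=0$. By (\ref{unit}), it maps $\id$ to $0$, and so it is the zero
homomorphism.
\end{proof}

\begin{theorem}\label{embedding}
Let $N$ be a zero-symmetric near-ring. Then $N$ embeds in $E(H)$ for some group
$H$ such that $E(H)$ is simple. Moreover, $N$ embeds in a simple d.g.\
near-ring with identity of cardinality at most $\max(|N|,\aleph_0)$. In
particular, the subnear-rings of the d.g.\ near-rings are exactly the
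zero-symmetric near-rings.
\end{theorem}

\begin{proof}
Let $H_0$ be the direct product of $(N,+)$ and an infinite cyclic group
$\langle z\rangle$, and let $H$ be given by Lemma~\ref{chain}. We regard
$(N,+)$ as a subgroup of $H$, so that $0\in N$ is the identity of $H$. By
Lemma~\ref{simple}, $E(H)$ is simple.

We use the standard representation of $N$ on an overgroup of $(N,+)$, see
\cite{MH,P}. For $n\in N$, define $\lambda_n\colon H\longrightarrow H$ by
$$\lambda_n(x)=\begin{cases} n\cdot x&\mbox{if }x\in N,\\
n&\mbox{if }x\in H\setminus N,\end{cases}$$
where $n\cdot x$ is the product in the near-ring. As $N$ is zero-symmetric,
$\lambda_n\in M_0(H)$. Right distributivity gives
$\lambda_{n+m}=\lambda_n+\lambda_m$, and associativity gives
$\lambda_{nm}=\lambda_n\lambda_m$. Since $\lambda_n(z)=n$, the homomorphism
$n\mapsto\lambda_n$ is injective. Each $\lambda_n$ takes its values in $H_0$.
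So it is adapted, and $\lambda_n\in E(H)$.

By the L\"owenheim--Skolem theorem, $(E(H),+,-,\cdot,0,\id)$ has an elementary
substructure $R$ of cardinality at most $\max(|N|,\aleph_0)$ that contains all
the $\lambda_n$. Being a sum of a given number of distributive elements, with
given signs, is a first order property of an element. Hence $R$ is d.g. The
solvability of (\ref{unit}) for every $f\neq0$ is a first order property as
well. Therefore $R$ is simple, by the last paragraph of the proof of
Lemma~\ref{simple}.
\end{proof}

\begin{remark}
If $N$ has an identity, one cannot in general require the embedding to preserve
it. Indeed, let $R$ be a d.g.\ near-ring in which $1+1=0$. Then $r+r=(1+1)r=0$
for all $r\in R$. So $(R,+)$ is abelian, every sum of distributive elements is
distributive, and $R$ is a ring. But $M_0(\Z/(2)\times\Z/(2))$ satisfies
$1+1=0$ and is not a ring.
\end{remark}

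\section{Comments and open problems}\label{comments}

We end by examining to what extent Theorem~\ref{hall} can be improved. First,
local finiteness cannot be avoided in a countable example.

\begin{remark}
Let $G$ be a countable group with $E(G)=M_0(G)$, and let $K$ be a finitely
generated subgroup of $G$. There are only countably many homomorphisms
$K\longrightarrow G$. So the elements of $E(G)=M_0(G)$ have only countably many
restrictions to $K$, and this forces $K$ to be finite. Hence $G$ is locally
finite.
\end{remark}

Next, we consider the number and the nature of the endomorphisms.

\begin{proposition}\label{limits}
\begin{itemize}
\item[(i)] $A(U)\neq M_0(U)$.
\item[(ii)] There exists $f\in M_0(U)$ that is not of the form
$\pm\alpha_1\pm\dots\pm\alpha_r$, with $r\leq5$ and endomorphisms $\alpha_i$ of
$U$.
\end{itemize}
\end{proposition}

\begin{proof}
Applying (E) to the groups $G\times\Z/(n)$, we see that every finite subgroup
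$G$ of $U$ has infinite centralizer.

(i) Fix $h\neq1$, and let $f$ be the map with $f(h)=h$ and $f(x)=1$ for
$x\neq h$. Suppose that $f=\pm\alpha_1\pm\dots\pm\alpha_r$, with automorphisms
$\alpha_i$. Choose $x\notin\{1,h\}$ that commutes with all the elements
$\alpha_i^{-1}(\alpha_j(h))$. Then $\alpha_i(x)$ commutes with $\alpha_j(h)$
for all $i,j$. Hence $1=f(hx)=f(h)f(x)=h$, a contradiction.

(ii) Let $Z=\langle z\rangle$ be a subgroup of order $3$. For each of the
countably many maps $\varphi\colon Z\longrightarrow U$, choose an element
$x_\varphi\notin Z$ that centralizes $Z$, in such a way that the cosets
$Zx_\varphi$ are distinct. Define $f(hx_\varphi)=\varphi(h)$ for $h\in Z$, and
let $f$ take the value $1$ elsewhere.

Suppose that $f(y)=y_1\cdots y_5$ for all $y\in U$, where
$y_i=\alpha_i(y)^{\eps_i}$ and $\eps_i=\pm1$. This covers $r<5$ too, since
trivial endomorphisms are allowed. Each map $y\mapsto y_i$ is a homomorphism on
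every abelian subgroup. Let $\psi\colon Z\longrightarrow U$ be any map with
$\psi(1)=1$. Put $\varphi(h)=h_1\psi(h)h_5$ and $x=x_\varphi$. Then
$$h_1\psi(h)h_5=f(hx)=(h_1x_1)(x_2h_2)(h_3x_3)(h_4x_4)(x_5h_5)$$
for all $h\in Z$. For $h=1$ this says that $x_1\cdots x_5=1$. Hence, with
$a=x_1x_2$ and $b=x_1x_2x_3$,
\begin{equation}\label{five}
\psi(h)=(a\,h_2h_3\,a^{-1})(b\,h_4\,b^{-1})\quad\mbox{for all }h\in Z.
\end{equation}
Taking the trivial map for $\psi$, we see that $h\mapsto h_2h_3$ is conjugate
to $h\mapsto h_4^{-1}$. So it is a homomorphism on $Z$. Now (\ref{five}) shows
that every $\psi$ is a pointwise product of two homomorphisms
$Z\longrightarrow U$. For such a product, $\psi(z)=1$ implies $\psi(z^2)=1$.
Since $\psi$ was arbitrary, this is a contradiction.
\end{proof}

\begin{problem}
Find the least $r$ such that every element of $M_0(U)$ is a sum of $r$
endomorphisms. By Theorem~\ref{hall} and Proposition~\ref{limits},
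$6\leq r\leq10$.
\end{problem}

The proof of Proposition~\ref{limits}(i) applies to every group in which finite
subsets have infinite centralizers. So an example for the following problem
would have to be quite different from $U$.

\begin{problem}
Does there exist an infinite group $G$ such that $A(G)=M_0(G)$?
\end{problem}

\end{document}
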